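\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\hw}{\mathrm{hw}}
\newcommand{\dtw}{\mathrm{dtw}}
\newcommand{\itw}{\mathrm{itw}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\fg}{\mathsf{forget}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\step}[1]{\xrightarrow{#1}}

\title{Recognizability and Hardness of Hypertree Width\\ for Hypergraphs of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the parameterized complexity of deciding whether a hypergraph of bounded degree has hypertree width at most $k$. We prove that:
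(a) hypertree width can be computed in linear time when the tree-width of the dual graph is bounded; hence the problem is fixed-parameter tractable in $k$, the rank and the degree together, and in $k$ alone for degree two;
(b) for degree three the problem is W[1]-hard in $k$ and, under the Exponential Time Hypothesis, cannot be solved in time $f(k)\,n^{o(k/\log k)}$.
Exact fixed-parameter algorithms in the width, rank and degree were recently found for generalized and fractional hypertree width by Lanzinger, Razgon and Unterberger~\cite{LRU25}. Their framework does not cover the special condition that defines hypertree width. We prove (a) by showing that the winning positions of the monotone robber and marshals game form a recognizable set, and (b) by using the special condition to force many independent choices into one bag.
\end{abstract}

\section{Introduction}

Conjunctive queries and constraint satisfaction problems can be solved efficiently when their hypergraphs decompose into small pieces arranged in a tree. For graphs, the size of a piece is its number of vertices, which leads to tree-width. For hypergraphs, one counts instead the edges needed to cover the piece, which leads to \emph{generalized hypertree width}. Deciding whether this width is at most $k$ is NP-hard for every fixed $k\ge2$~\cite{GMS09,GLPR21}.

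\emph{Hypertree width}, introduced by Gottlob, Leone and Scarcello~\cite{GLS02}, avoids this obstacle. Its decompositions are rooted and obey a \emph{special condition}: if an edge is used to cover a bag, then its vertices outside that bag do not occur further down. As a result, hypertree width at most $k$ can be decided in time $n^{O(k)}$. The exponent is unlikely to be independent of $k$, because the problem is W[2]-hard~\cite{GGM05}.

This hardness comes from set covering. It disappears from the individual bags when the \emph{degree} is bounded, i.e., when each vertex lies in at most $\Delta$ edges, because a cover with $k$ edges is then found by a search tree with $\Delta^k$ leaves. One may therefore hope for an algorithm like the one for tree-width~\cite{Bod96}. Lanzinger, Razgon and Unterberger~\cite{LRU25} obtained such algorithms for generalized and fractional hypertree width, taking as parameters the width, the degree and the \emph{rank}, i.e., the largest size of an edge. In their framework the cost of a bag depends only on that bag. For hypertree width it also depends on what lies below the bag, and the following problems have, to our knowledge, remained open:

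\begin{prob}\label{prob:rank}
Is deciding hypertree width at most $k$ fixed-parameter tractable in $k$, the rank and the degree?
\end{prob}

\begin{prob}\label{prob:degree}
For which constants $\Delta$ is it fixed-parameter tractable in $k$ on hypergraphs of degree at most $\Delta$ and arbitrary rank?
\end{prob}

\paragraph{Our Contributions}
We solve both problems. The first result (Theorem~\ref{thm:algorithm}) is a linear-time algorithm for hypertree width on hypergraphs whose \emph{dual graph}, i.e., the intersection graph of the edges, has bounded tree-width. It answers Problem~\ref{prob:rank} positively, and it gives fixed-parameter tractability in $k$ for degree two (Corollary~\ref{cor:parameters}). Moreover, the hypergraphs of hypertree width at most $k$ and dual tree-width at most $w$ are definable in Counting Monadic Second Order Logic (CMSO), and their duals form a context-free set (Corollary~\ref{cor:definable}).

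The algorithm comes from a congruence of finite index (Theorem~\ref{thm:index}). When two hypergraphs are glued along a few edges, their covering costs do not simply add up, because a shared edge may serve both sides. We show that, along a branch of a decomposition, the covers can be chosen so that the set of shared edges in use changes only a bounded number of times (Lemma~\ref{lem:stable}). Between two changes the costs do add up.

The second result (Theorem~\ref{thm:hard}) is W[1]-hardness for degree three. Thus, unless $\mathrm{FPT}=\mathrm{W}[1]$, the answer to Problem~\ref{prob:degree} is $\Delta\le2$. The reduction builds rings that the special condition forces to be cut near the root. Each ring can be cut anywhere, but all cuts must fit into one bag, which is possible only if they are consistent with each other.

\paragraph{Related Work}
Van Bevern et al.~\cite{vBDF15} developed Myhill--Nerode methods for hypergraphs and proved that bounded hypertree width cannot be decided by finite tree automata on hypergraphs of bounded \emph{incidence} tree-width. Our first result shows that this obstacle disappears when the degree is bounded.

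We compress sequences of costs by the \emph{typical sequences} of Bodlaender and Kloks~\cite{BK96} and of Lagergren and Arnborg~\cite{LA91}. The same idea underlies the construction of optimal tree decompositions in monadic second order logic (MSO) by Boja\'nczyk and Pilipczuk~\cite{BP22}, which is extended to hypergraphs in~\cite{LRU25}. The latter paper is the closest to ours. It also faces the failure of additivity, and treats it under bounds on both the rank and the degree. Lemma~\ref{lem:stable} needs no bound on the rank and respects the special condition.

Approximation algorithms for hypertree width measures are known for bounded rank~\cite{Raz22}, for bounded edge intersections~\cite{LR24} and for incidence graphs that exclude a minor~\cite{FGT09}. Hypergraphs of degree two were studied through their duals by Lanzinger~\cite{Lan22}. The dependence of hypertree decompositions on their root, on which our reduction rests, is the subject of~\cite{JKL26}.

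\section{Preliminaries}

This section introduces hypertree decompositions (Section~\ref{sec:hd}) and their description by a game (Section~\ref{sec:game}).

We write $[i,j]$ for $\set{i,\ldots,j}$. A node of a rooted tree is \emph{below} $t$ if it belongs to the subtree rooted at $t$, including $t$ itself. The \emph{top} of a nonempty connected set of nodes is its node closest to the root. A problem is \emph{fixed-parameter tractable} in $p$ if it can be solved in time $f(p)\,n^{O(1)}$, for a computable $f$. Throughout, $k\ge1$.

\subsection{Hypertree Decompositions}\label{sec:hd}

A \emph{hypergraph} $H=(V,E)$ consists of a finite set $V$ of vertices and a finite family $E$ of subsets of $V$, called edges, whose union is $V$. Repeated and empty edges are allowed. For $C\subseteq V$, let $E(C)$ be the set of edges that meet $C$, and write $E(v)$ for $E(\set v)$. For $M\subseteq E$, let $V(M)$ be the union of the edges in $M$. We say that $M$ \emph{covers} $C$ if $C\subseteq V(M)$. The \emph{degree} of $v$ is $|E(v)|$, and the degree of $H$ is the largest degree of a vertex. The size of $H$ is $\size H=|V|+|E|+\sum_{e\in E}|e|$.

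\begin{defi}\label{def:hd}
A \emph{hypertree decomposition} of $H$ is a rooted tree $T$ with a \emph{bag} $\chi(t)\subseteq V$ and a set $\lambda(t)\subseteq E$ for each node $t$, such that:
\begin{enumerate}
\item each edge is contained in some bag,
\item for each vertex, the nodes whose bags contain it form a connected set,
\item $\lambda(t)$ covers $\chi(t)$,
\item (\emph{special condition}) $V(\lambda(t))\cap\chi(t')\subseteq\chi(t)$ whenever $t'$ is below $t$.
\end{enumerate}
Its \emph{width} is $\max_t|\lambda(t)|$. The \emph{hypertree width} $\hw(H)$ is the least width of a hypertree decomposition of $H$.
\end{defi}

The \emph{dual graph} of $H$ has vertex set $E$, and two distinct edges are adjacent if they intersect. Its tree-width is the \emph{dual tree-width} $\dtw(H)$. The \emph{incidence tree-width} $\itw(H)$ is the tree-width of the bipartite graph that joins each edge to its vertices. These parameters are related as follows:

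\begin{lem}\label{lem:widths}
Let $H$ be a hypergraph of degree $\Delta\ge1$.
\begin{enumerate}
\item Each of $\Delta$, $\itw(H)$ and $\hw(H)$ is at most $\dtw(H)+1$.
\item $\dtw(H)<\Delta\cdot(\itw(H)+1)$.
\item If $\hw(H)\le k$ and each edge contains at most $r$ vertices of degree three or more, then $\dtw(H)\le3k(1+r\Delta)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a rooted tree decomposition of the dual graph with bags $\beta(t)$. Each $E(v)$ is a clique, hence is contained in a bag. This bounds $\Delta$, and adding a leaf with bag $E(v)\cup\set v$ for each $v$ bounds $\itw(H)$. It also shows that $\lambda(t)=\beta(t)$ and $\chi(t)=V(\beta(t))$ define a hypertree decomposition.

(2) In each bag of a tree decomposition of the incidence graph, replace each $v\in V$ by $E(v)$.

(3) Take a hypertree decomposition of width at most $k$, and choose for each edge $e$ a node $t_e$ with $e\subseteq\chi(t_e)$. For a node $t$, let $Z_t$ consist of $\lambda(t)$ and of all edges that contain a vertex of $V(\lambda(t))$ of degree three or more. Then $|Z_t|\le z$, where $z=k(1+r\Delta)$. If distinct edges $e,e'\notin Z_t$ share a vertex $v$, then $v\notin\chi(t)$, since otherwise $v$ would lie in a third edge, from $\lambda(t)$. Hence $t_e$ and $t_{e'}$ lie in the same component of $T-t$. Given a set $X$ of $2z+1$ edges, choose $t$ such that each component of $T-t$ contains $t_e$ for at most $z$ edges $e\in X$. After deleting $Z_t$ from the dual graph, each component contains at most $z$ members of $X$. A graph that has such a separator for every $X$ has tree-width at most $3z$~\cite[Section~11.2]{FG06}.
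\end{proof}

\subsection{Winning Sets}\label{sec:game}

Two vertices are \emph{adjacent} if they lie in a common edge. The \emph{components} of a set $C\subseteq V$ are its connected components for this relation. The \emph{border} of $C$ is
\[\partial C=\set{v\in V\setminus C\mid E(v)\cap E(C)\neq\emptyset}.\]
The next definition, by induction on the size of the set, describes the regions in which $k$ marshals catch a robber monotonically~\cite{GLS03}.

\begin{defi}
A set of vertices is \emph{winning} if each of its components $C$ has a \emph{winning move}, i.e., a set $M$ of at most $k$ edges such that $M$ covers $\partial C$, $V(M)$ meets $C$, and $C\setminus V(M)$ is winning.
\end{defi}

In particular, the empty set is winning. We restate the characterization of hypertree width from~\cite[Section~5]{GLS02} and~\cite{GLS03} in this notation:

\begin{prop}[\cite{GLS02,GLS03}]\label{prop:game}
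We have $\hw(H)\le k$ iff $V$ is winning. In that case, a decomposition of width at most $k$ is obtained as follows. The root has empty labels and its children are the components of $V$. Each further node $C$ has a winning move $M$ as $\lambda(C)$, the bag $V(M)\cap(C\cup\partial C)$, and the components of $C\setminus V(M)$ as children.
\end{prop}

We use two closure properties of winning sets:

\begin{lem}\label{lem:closure}
\begin{enumerate}
\item If $E(C_1),\ldots,E(C_m)$ are pairwise disjoint, then $C_1\cup\dots\cup C_m$ is winning iff each $C_i$ is winning.
\item If $|M|\le k$, $M$ covers $\partial C$ and $C\setminus V(M)$ is winning, then $C$ is winning.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The components of the union are the components of the sets $C_i$. (2) Let $D$ be a component of $C$. Then $\partial D\subseteq\partial C$. The set $D\setminus V(M)$ is winning, being a union of components of $C\setminus V(M)$. Either this set is $D$ itself, or $M$ is a winning move for $D$.
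\end{proof}

\section{Stable Covers}

Along a branch of a decomposition, an edge may enter and leave the cover arbitrarily often. This section shows that such changes can be avoided for a bounded set of edges, without altering the play. We fix a hypergraph of degree at most $\Delta$ and let $c=1+\Delta+\dots+\Delta^k$. For $B\subseteq V$, let $\cov(B)$ be the family of all sets of at most $k$ edges that cover $B$.

The first lemma runs the standard bounded search tree for covering along a chain of sets:

\begin{lem}\label{lem:chain}
Let $B_1\subseteq\dots\subseteq B_n\subseteq V$. Then $\cov(B_j)\neq\cov(B_{j+1})$ for at most $c$ indices $j$. Moreover, there is a set $Y$ of at most $c$ edges such that $M\in\cov(B_j)$ implies $M\cap Y\in\cov(B_j)$, for all $j$.
\end{lem}
\begin{proof}
List the vertices of $B_n$ so that each $B_j$ is an initial segment. We process them in this order and maintain a family $\mathcal F$ of sets of edges, initially $\set\emptyset$. To process $v$, we remove each $F\in\mathcal F$ with $v\notin V(F)$ and, if $|F|<k$, replace it by the sets $F\cup\set e$, for $e\in E(v)$. By induction, a set of at most $k$ edges covers the processed vertices iff it includes a member of $\mathcal F$.

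The sets created in this process form a tree of depth at most $k$ with at most $\Delta$ children per node, hence with at most $c$ nodes. The family of covers changes only when one of these nodes is removed. Let $Y$ be the union of all created sets. Each node adds at most one edge to its parent, so $|Y|\le c$. If $M$ includes a member of $\mathcal F$ at some stage, then so does $M\cap Y$.
\end{proof}

\begin{lem}\label{lem:stable}
Let $C_1,\ldots,C_n\subseteq V$, and let $M_1,\ldots,M_n$ be sets of at most $k$ edges, such that $M_j$ covers $\partial C_j$ for all $j$, and $C_{j+1}\subseteq C_j\setminus V(M_j)$ for $j<n$. Let $S\subseteq E$. Then there are sets $M'_1,\ldots,M'_n$ of at most $k$ edges such that:
\begin{enumerate}
\item $M'_j$ covers $\partial C_j$ and $C_j\setminus V(M'_j)=C_j\setminus V(M_j)$, for all $j$,
\item $[1,n]$ splits into at most $\gamma=1+|S|(2c+1)^{2k+1}(2c+3)$ intervals, on each of which $M'_j\cap S$ is constant.
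\end{enumerate}
\end{lem}
\begin{proof}
For an edge $e$, let $B_j(e)=e\cap\partial C_j$. The indices $j$ with $e\in E(C_j)$ form an initial segment of $[1,n]$. On this segment, $B_j(e)=e\setminus C_j$ increases with $j$. On the remaining indices, $B_j(e)=\set{v\in e\mid E(v)\cap E(C_j)\ne\emptyset}$ decreases with $j$. We apply Lemma~\ref{lem:chain} to both chains. Thus $\cov(B_j(e))$ changes at most $2c+1$ times, and there is a set $Y(e)$ of at most $2c$ edges such that, for all $j$,
\begin{equation}\label{eq:Y}
M\in\cov(B_j(e))\ \Longrightarrow\ M\cap Y(e)\in\cov(B_j(e)).
\end{equation}
Let $Z_0=S$ and $Z_{\ell+1}=Z_\ell\cup\bigcup_{e\in Z_\ell}Y(e)$. The set $Z=Z_{2k+1}$ has at most $|S|(2c+1)^{2k+1}$ edges. An edge belongs to $M_j\cap E(C_j)$ for at most one $j$, because it then misses all later sets $C_{j'}$. Hence $[1,n]$ splits into at most $\gamma$ intervals, on each of which the set $M_j\cap E(C_j)\cap Z$ and the families $\cov(B_j(e))$, for $e\in Z$, are constant. Let $I$ be such an interval.

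Call a set $M$ of edges \emph{admissible at $j$} if it covers $\partial C_j$ and $M\cap E(C_j)=M_j\cap E(C_j)$. Such a set satisfies condition (1), since edges outside $E(C_j)$ do not meet $C_j$.

\begin{fact}\label{fact:exchange}
Let $i,j\in I$, and let $M$ and $N$ be sets of at most $k$ edges, admissible at $i$ and at $j$, respectively. If $\ell\le2k$ and $M$ is disjoint from $Z_{\ell+1}\setminus Z_\ell$, then $(M\cap Z_\ell)\cup(N\setminus Z_\ell)$ is admissible at $j$.
\end{fact}
\begin{proof}
Let $v\in\partial C_j$. If $v$ lies in no edge of $Z_\ell$, it is covered by $N\setminus Z_\ell$. Otherwise, $v\in B_j(e)$ for some $e\in Z_\ell$. We have $M\in\cov(B_i(e))=\cov(B_j(e))$. By \eqref{eq:Y}, the vertex $v$ is covered by $M\cap Y(e)\subseteq M\cap Z_{\ell+1}=M\cap Z_\ell$.

It remains to check that $M$ and $M_j$ agree on $E(C_j)\cap Z_\ell$. For this we use that $E(C_j)\cap Z$ can also be taken constant on $I$, within the same bound $\gamma$. Indeed, as $j$ grows, an edge passes through the states $E(C_j)\setminus M_j$, $E(C_j)\cap M_j$ and $E\setminus E(C_j)$ in this order, possibly skipping some. Its state thus changes at most twice, and $\gamma$ allows two such changes for each edge of $Z$. We choose the intervals so that all these states are constant. Then
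\[M\cap E(C_j)\cap Z_\ell=M\cap E(C_i)\cap Z_\ell=M_i\cap E(C_i)\cap Z_\ell=M_j\cap E(C_j)\cap Z_\ell.\qedhere\]
\end{proof}

Fix $i\in I$ and a smallest set $M$ that is admissible at $i$. Then $|M|\le|M_i|\le k$. Let $j\in I$. Since $|M\cup M_j|\le2k$, there is an $\ell\in[0,2k]$ such that $Z_{\ell+1}\setminus Z_\ell$ is disjoint from $M\cup M_j$. By Fact~\ref{fact:exchange}, the sets
\[M'_j=(M\cap Z_\ell)\cup(M_j\setminus Z_\ell)\qquad\text{and}\qquad M''=(M_j\cap Z_\ell)\cup(M\setminus Z_\ell)\]
are admissible at $j$ and at $i$, respectively. Their sizes add up to $|M|+|M_j|$, and $|M''|\ge|M|$ by the choice of $M$. Hence $|M'_j|\le|M_j|\le k$. Finally, $M'_j\cap S=M\cap S$ for all $j\in I$.
\end{proof}

\section{Recognizability of Winning Sets}

This section proves that a part of a hypergraph affects the game only through a bounded amount of information. We define the gluing of hypergraphs (Section~\ref{sec:sources}), describe the play on one side by a plan (Section~\ref{sec:plans}), and bound the number of plans that matter (Section~\ref{sec:index}). We fix $k$, $\Delta$ and a finite set $S$ of names.

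\subsection{Hypergraphs with Sources}\label{sec:sources}

An \emph{$S$-hypergraph} is a hypergraph of degree at most $\Delta$ in which $|S|$ distinct edges, the \emph{sources}, are named by the elements of $S$. We identify the sources with their names. The \emph{composition} $H\oplus G$ is the disjoint union of $H$ and $G$, in which the two sources with each name are replaced by their union. Composition does not change the degree of any vertex, so $H\oplus G$ is again an $S$-hypergraph. We write $V_H$ and $V_G$ for the two vertex sets.

\begin{defi}\label{def:equiv}
A \emph{marked} $S$-hypergraph is a pair $(H,P)$ with $P\subseteq V_H$. We write $(H,P)\approx(H',P')$ if, for every marked $S$-hypergraph $(G,Q)$, the set $P\cup Q$ is winning in $H\oplus G$ iff $P'\cup Q$ is winning in $H'\oplus G$.
\end{defi}

A set $D\subseteq V_H$ is \emph{settled} if it meets no source and is winning in $H$. The other side has no influence on such sets:

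\begin{lem}\label{lem:settled}
A set $D\subseteq V_H$ that meets no source is winning in $H$ iff it is winning in $H\oplus G$.
\end{lem}
\begin{proof}
Each subset of $D$ has the same components and the same border in both hypergraphs. The intersections of the edges of $H\oplus G$ with $V_H$ are the edges of $H$ and some empty sets. The claim follows by induction on $|D|$.
\end{proof}

\subsection{Plans}\label{sec:plans}

Let $H$ be an $S$-hypergraph. The region of the robber may meet a source only on the other side, so we define borders relative to a set $R\subseteq S$:
\[\partial_RP=\set{v\in V_H\setminus P\mid E(v)\cap(E(P)\cup R)\ne\emptyset}.\]
For $R,K\subseteq S$ and $a\in[0,k]$, there is a \emph{step} $P\step{R,K,a}P'$ if there are a set $A$ of at most $a$ edges outside $S$ and a settled set $D$ such that
\[K\cup A\text{ covers }\partial_RP,\qquad P\setminus V(K\cup A)=P'\cup D,\qquad E(P')\cap E(D)=\emptyset.\]
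After a step, one side can wait for the other at the same cost:

\begin{lem}\label{lem:repeat}
If $P\step{R,K,a}P'$, then $P'\step{R,K,a}P'$.
\end{lem}
\begin{proof}
Let $A$ and $D$ witness the first step. We use $A$ again, with the empty settled set. The set $P'$ is disjoint from $V(K\cup A)$, so it suffices to cover each $v\in\partial_RP'$. We have $v\notin D$, because $E(D)$ is disjoint from $E(P')\cup S$. Hence either $v\in P\cap V(K\cup A)$, or $v\notin P$ and then $v\in\partial_RP$.
\end{proof}

\begin{defi}
A \emph{plan} is a finite rooted forest in which each node $x$ carries sets $R_x,K_x\subseteq S$ and a nonempty sequence $\alpha_x$ over $[0,k]$. The sets $R_x$ of the roots are pairwise disjoint, and so are those of the children of any node.

A set $P\subseteq V_H$ \emph{realizes} a plan if $P=D\cup\bigcup_xP_x$, where $x$ ranges over the roots, $D$ is settled, no edge meets two parts of this union, and for each root $x$, with $\alpha_x=a_1\ldots a_n$:
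\begin{enumerate}
\item $E(P_x)\cap S\subseteq R_x$,
\item there are steps $P_x\step{R_x,K_x,a_1}\cdots\step{R_x,K_x,a_n}P'_x$,
\item $P'_x$ realizes the forest of the proper descendants of $x$.
\end{enumerate}
\end{defi}

In particular, the empty plan is realized exactly by the settled sets. An \emph{extension} of a sequence is obtained by repeating some of its entries in place. Two nonempty integer sequences are \emph{$b$-compatible} if they have extensions of equal length whose entrywise sum is at most $b$ everywhere. Two plans are \emph{compatible} if they have the same forest and the same sets $R_x$ and $K_x$, and their sequences at each node $x$ are $(k-|K_x|)$-compatible.

\begin{lem}\label{lem:sound}
If $P\subseteq V_H$ and $Q\subseteq V_G$ realize compatible plans, then $P\cup Q$ is winning in $H\oplus G$.
\end{lem}
\begin{proof}
By induction on the number of nodes. The set $P\cup Q$ is the union of two settled sets and of the sets $P_x\cup Q_x$, for the roots $x$. No edge of $H\oplus G$ meets two of these sets, because the sets $R_x$ are disjoint. By Lemmas~\ref{lem:closure}(1) and~\ref{lem:settled}, it suffices to show that each $P_x\cup Q_x$ is winning.

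Write $R=R_x$ and $K=K_x$. By Lemma~\ref{lem:repeat}, we can extend the two sequences of steps to
\[P_x=P_0\step{R,K,a_1}\cdots\step{R,K,a_n}P_n\qquad\text{and}\qquad Q_x=Q_0\step{R,K,a'_1}\cdots\step{R,K,a'_n}Q_n\]
with $|K|+a_i+a'_i\le k$ for all $i$. The set $P_n\cup Q_n$ is winning by the inductive hypothesis. Suppose that $P_i\cup Q_i$ is winning, and let $A,D$ and $A',D'$ witness the two steps with index $i$. The set $M=K\cup A\cup A'$ has at most $k$ edges. Every source that meets $P_{i-1}\cup Q_{i-1}$ belongs to $R$, hence
\[\partial(P_{i-1}\cup Q_{i-1})\subseteq\partial_RP_{i-1}\cup\partial_RQ_{i-1}\subseteq V(M).\]
Moreover, $(P_{i-1}\cup Q_{i-1})\setminus V(M)$ is the union of the winning sets $P_i\cup Q_i$, $D$ and $D'$, no two of which meet a common edge. By Lemma~\ref{lem:closure}, $P_{i-1}\cup Q_{i-1}$ is winning. Descending to $i=1$ concludes the proof.
\end{proof}

Conversely, plans with a bounded number of nodes suffice. Here $\gamma$ is the number from Lemma~\ref{lem:stable}.

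\begin{lem}\label{lem:complete}
If $C$ is winning in $H\oplus G$, then $C\cap V_H$ and $C\cap V_G$ realize compatible plans with at most $2|S|\gamma$ nodes.
\end{lem}
\begin{proof}
For a set $D$ of vertices, let $R(D)=E(D)\cap S$. Let $\nu(C)$ be the sum of $2|R(D)|-1$ over the components $D$ of $C$ with $R(D)\ne\emptyset$. These sets $R(D)$ are disjoint, so $\nu(C)\le2|S|$. We build plans with at most $\nu(C)\gamma$ nodes, by induction on $|C|$.

A component that meets no source lies within $V_H$ or within $V_G$, and is settled there by Lemma~\ref{lem:settled}. These components form the settled parts of the two realizations. Each other component will contribute one tree. Hence, let $C_1$ be a component with $R=R(C_1)\ne\emptyset$.

Given $C_j$, choose a winning move $M_j$. If $C_j\setminus V(M_j)$ has a component $D$ with $R(D)=R$, let $C_{j+1}=D$. The other components are then winning and meet no source. Otherwise, stop with $n=j$ and let $C_{n+1}=C_n\setminus V(M_n)$. By Lemma~\ref{lem:stable}, we may assume that $[1,n]$ splits into at most $\gamma$ intervals on which $K_j=M_j\cap S$ is constant.

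Let $P_j=C_j\cap V_H$ and $Q_j=C_j\cap V_G$. Let $a_j$ and $a'_j$ be the numbers of edges of $M_j\setminus S$ that come from $H$ and from $G$. For $j\le n$ we have $\partial C_j=\partial_RP_j\cup\partial_RQ_j$, and therefore
\[P_j\step{R,K_j,a_j}P_{j+1},\qquad Q_j\step{R,K_j,a'_j}Q_{j+1},\qquad |K_j|+a_j+a'_j\le k.\]
The settled sets of these steps consist of the other components of $C_j\setminus V(M_j)$ if $j<n$, and are empty if $j=n$. We create a path with one node for each interval. The node carries $R$, the common value of $K_j$, and the numbers $a_j$ (resp.\ $a'_j$) for $j$ in the interval. Below the last node we attach the plans that the inductive hypothesis gives for $C_{n+1}$.

The sets $R(D)$, for the components $D$ of $C_{n+1}$, are disjoint proper subsets of $R$. Hence $\nu(C_{n+1})\le2|R|-2$, and the tree has at most $(2|R|-1)\gamma$ nodes.
\end{proof}

\subsection{A Congruence of Finite Index}\label{sec:index}

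It remains to shorten the sequences. Two sequences are \emph{equivalent} if, for every integer $b$, they are $b$-compatible with the same sequences. The next lemma is a weak form of the bound on typical sequences from~\cite{BK96,LA91}. We include its short proof.

\begin{lem}\label{lem:typical}
Every nonempty sequence over $[0,k]$ is equivalent to one of length less than $2\cdot3^k$.
\end{lem}
\begin{proof}
Merging two equal neighboring entries gives an equivalent sequence. So does deleting $a_{i+1},\ldots,a_{j-1}$ when all these entries lie between $a_i$ and $a_j$, inclusive. To see this, assume by symmetry that $a_i\le a_j$. In an extension of the longer sequence, we can lower all copies of the deleted entries to $a_i$. Into an extension of the shorter sequence, we can insert the deleted entries just before the first copy of $a_j$, and match each of them with the entry that is matched with this copy.

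Let $L(d)$ be the supremum of the lengths of the sequences that neither operation shortens and whose maximum and minimum differ by at most $d$. Then $L(0)=1$. In such a sequence, if it is not constant, each occurrence of the maximum is next to each occurrence of the minimum. So the maximum occurs at most twice, and its removal leaves at most three blocks of smaller range. Hence $L(d)\le3L(d-1)+2$, which gives $L(k)<2\cdot3^k$.
\end{proof}

\begin{thm}\label{thm:index}
The number of classes of $\approx$ is bounded by a computable function of $k$, $\Delta$ and $|S|$.
\end{thm}
\begin{proof}
Call a plan \emph{short} if its nodes belong to $[1,2|S|\gamma]$ and its sequences have length less than $2\cdot3^k$. The number of short plans is finite and computable. The \emph{signature} of $(H,P)$ is the set of short plans that arise from a plan realized by $P$ by replacing each sequence with an equivalent one. By Lemmas~\ref{lem:sound}, \ref{lem:complete} and~\ref{lem:typical}, the set $P\cup Q$ is winning in $H\oplus G$ iff some plan in the signature of $(H,P)$ is compatible with some plan in the signature of $(G,Q)$. Thus marked hypergraphs with the same signature are related by $\approx$.
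\end{proof}

\section{Computing Hypertree Width}

This section turns Theorem~\ref{thm:index} into an algorithm (Section~\ref{sec:algorithm}) and derives its consequences for other parameters and for definability (Section~\ref{sec:consequences}).

\subsection{Terms and Automata}\label{sec:algorithm}

Let $|S|=\Delta=w+1$. We build marked $S$-hypergraphs by terms over the following finite signature:
\begin{itemize}
\item a constant for the $S$-hypergraph that consists of $|S|$ empty sources,
\item for each nonempty $A\subseteq S$, two constants that add to this hypergraph one vertex, marked or unmarked, lying exactly in the sources $A$,
\item the binary operation $\oplus$, which takes the union of the marked sets,
\item for each $s\in S$, the unary operation $\fg_s$, which makes the source $s$ an ordinary edge and adds a new empty source named $s$.
\end{itemize}

\begin{lem}\label{lem:automaton}
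Given $k$ and $w$, one can compute a deterministic bottom-up tree automaton that accepts a term iff the marked set of its value is winning.
\end{lem}
\begin{proof}
The relation $\approx$ is a congruence. For $\oplus$, this follows from associativity and commutativity. For $\fg_s$, it follows because $\fg_s(H)\oplus G$ and $H\oplus\fg_s(G)$ are the same hypergraph once the names are ignored. Composing with the first constant shows that the class of $(H,P)$ determines whether $P$ is winning. By Theorem~\ref{thm:index}, the required automaton exists and has at most $N$ states, for a computable $N$.

Two automata with at most $N$ states that agree on all terms of height at most $N^2$ are equivalent, since these terms reach every reachable state of the product automaton. We decide by exhaustive search which of these finitely many terms must be accepted, and output any automaton with at most $N$ states that is correct on them.
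\end{proof}

We can now state the first main result:

\begin{thm}\label{thm:algorithm}
There is a computable function $f$ such that, given a hypergraph $H$ of dual tree-width $w$, one can compute $\hw(H)$ in time $f(w)\size H$, and a hypertree decomposition of that width in time $f(w)\size H^2$.
\end{thm}
\begin{proof}
The degree of $H$ is at most $w+1$, so the dual graph can be built in time $O((w+1)\size H)$. We compute a rooted tree decomposition of it of width $w$ by Bodlaender's algorithm~\cite{Bod96}. We name the edges of $H$ by elements of $S$ so that edges in a common bag have different names, and assign each vertex $v$ to a node whose bag includes $E(v)$. The term of a node is the composition of the terms of its children and of the constants for its vertices, followed by $\fg_s$ for the name $s$ of each edge that is in its bag but not in the bag of a parent. The term $\theta$ of the root is built in linear time for fixed $w$. Its value is $H$ with some additional empty edges, which do not affect the game.

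We mark all vertices and run the automata of Lemma~\ref{lem:automaton} on $\theta$, for $k=1,\ldots,w+1$. By Proposition~\ref{prop:game} and Lemma~\ref{lem:widths}(1), this determines $k=\hw(H)$.

To build a decomposition, we need winning moves. The vertices of $H$ are leaves of $\theta$, and its edges are the occurrences of the operations $\fg_s$. A leaf with set $A$ belongs to an occurrence of $\fg_s$ iff $s\in A$ and this occurrence is the nearest $\fg_s$ above the leaf. Hence incidence is definable in MSO on $\theta$. So is the property of being a winning set, by Lemma~\ref{lem:automaton}. We can therefore compute an MSO formula which states that $M$ is a winning move for $C$. Given $C$, a satisfying $M$ is found in linear time by one bottom-up and one top-down pass of the automaton for this formula~\cite{CE12}. The construction of Proposition~\ref{prop:game} needs at most $|V|$ moves, because the sets $C\cap V(M)$ at different nodes are nonempty and disjoint.
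\end{proof}

\subsection{Other Parameters and Definability}\label{sec:consequences}

The next corollary solves Problem~\ref{prob:rank} and the positive half of Problem~\ref{prob:degree}:

\begin{cor}\label{cor:parameters}
Deciding $\hw(H)\le k$ is fixed-parameter tractable, with linear dependence on $\size H$:
\begin{enumerate}
\item in $k$, the rank and the degree,
\item in $k$ alone, for hypergraphs of degree at most two,
\item in the incidence tree-width and the degree.
\end{enumerate}
\end{cor}
\begin{proof}
For (1) and (2), Lemma~\ref{lem:widths}(3) bounds the dual tree-width of the positive instances, with $r$ equal to the rank and to $0$, respectively. We test this bound by~\cite{Bod96}, reject if it fails, and otherwise apply Theorem~\ref{thm:algorithm}. Item (3) follows from Lemma~\ref{lem:widths}(2) and Theorem~\ref{thm:algorithm}.
\end{proof}

Theorem~\ref{thm:index} also has a logical consequence. A \emph{dual} of $H$ has vertex set $E$ and, for each $v\in V$, one hyperedge attached to a sequence that enumerates $E(v)$. Duals of bounded arity are graphs in the sense of hyperedge replacement~\cite{CE12}. Every recognizable set of such graphs that has bounded tree-width is definable in CMSO~\cite{BP16} and context-free~\cite[Section~6.2]{IZ26}.

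\begin{cor}\label{cor:definable}
For all $k$ and $w$, the hypergraphs with $\hw(H)\le k$ and $\dtw(H)\le w$ are definable in CMSO over their incidence structures, and their duals of arity at most $w+1$ form a context-free set. Membership in this class is decidable in logarithmic space.
\end{cor}
\begin{proof}
A set of graphs without sources is recognizable if, for each set of source names, the equivalence defined by gluing along these sources has finite index~\cite[Theorem~4.34]{CE12}. Gluing duals is the operation $\oplus$. By Theorem~\ref{thm:index}, with all vertices marked and $\Delta=w+1$, the duals of the hypergraphs with $\hw(H)\le k$ form a recognizable set. Its intersection with the recognizable set of graphs of tree-width at most $w$ is therefore definable and context-free. On the incidence structure of $H$, a formula obtains a dual by guessing a proper coloring of the dual graph with $w+1$ colors and ordering each $E(v)$ by color. The last claim follows from the logarithmic-space version of Courcelle's theorem~\cite{EJT10}.
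\end{proof}

\section{Hardness for Degree Three}

This section proves that Corollary~\ref{cor:parameters}(2) does not extend to degree three. We first show how to require that a set lies in a bag without making it available for covering (Section~\ref{sec:demands}). We then give the reduction (Section~\ref{sec:reduction}) and prove it correct (Section~\ref{sec:correct}).

\subsection{Demands}\label{sec:demands}

A \emph{hypergraph with demands} $(V,E,F)$ is a hypergraph $(V,E)$ with a further family $F$ of subsets of $V$. A \emph{decomposition} of $(V,E,F)$ is a hypertree decomposition of $(V,E)$ in which each member of $F$ is contained in some bag.

\begin{lem}\label{lem:demands}
Let $(V,E,F)$ have degree at most three, and suppose that each vertex that occurs in a demand has degree at most two. Given $k$, one can build, in time polynomial in $k$ and the input size, a hypergraph $H$ of degree at most three such that $\hw(H)\le k$ iff $(V,E,F)$ has a decomposition of width at most $k$.
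\end{lem}
\begin{proof}
Write $u\sim v$ if $u\ne v$ and some demand contains both. We replace each vertex $v$ by a set $\hat v$ consisting of $k+1$ plain copies and of the copies $v_{u,i}$, for $u\sim v$ and $i\in[1,2k+1]$. The edges of $H$ are the sets $\hat e=\bigcup_{v\in e}\hat v$, for $e\in E$, and the \emph{connectors} $\set{v_{u,i},u_{v,i}}$. Each copy lies in at most one connector, and only if its original occurs in a demand. So $H$ has degree at most three.

``$\Leftarrow$'' In a decomposition of $(V,E,F)$, replace each $v$ by $\hat v$ and each $e$ by $\hat e$.

``$\Rightarrow$'' Given a hypertree decomposition $(T,\chi,\lambda)$ of $H$ of width at most $k$, let
\[\chi'(t)=\set{v\mid\ |\chi(t)\cap\hat v|>k}\qquad\text{and}\qquad\lambda'(t)=\set{e\in E\mid\hat e\in\lambda(t)}.\]
We check Definition~\ref{def:hd}. Condition (1) holds because each $\hat e$ lies in a bag. In particular, each $\hat v$ lies in the bag of some node $t_v$. Along any path towards $t_v$ the set $\chi(t)\cap\hat v$ can only grow, which gives (2). A connector contains at most one element of $\hat v$. Hence, if $v\in\chi'(t)$, some $\hat e\in\lambda(t)$ meets $\hat v$, which gives (3). If $v\in e\in\lambda'(t)$ and $t'$ is below $t$, then $\chi(t')\cap\hat v\subseteq\chi(t)$, which gives (4).

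Let $u\sim v$, and let $t_0,\ldots,t_n$ be the path from $t_v$ to $t_u$. For each $i$, some bag contains $\set{v_{u,i},u_{v,i}}$, and so does the bag of the node $t_{j(i)}$ of the path that is closest to it. Thus $v_{u,i}\in\chi(t_j)$ for $j\le j(i)$, and $u_{v,i}\in\chi(t_j)$ for $j\ge j(i)$. If $j$ is the median of the $2k+1$ numbers $j(i)$, then $u,v\in\chi'(t_j)$. Pairwise intersecting subtrees have a common node, so each demand is contained in some $\chi'(t)$.
\end{proof}

\subsection{The Reduction}\label{sec:reduction}

An instance of \emph{Partitioned Subgraph Isomorphism} consists of a nonempty pattern graph $\Pi$ without isolated vertices, and of a host graph whose vertices are partitioned into classes, one for each vertex of $\Pi$. It asks for one vertex in each class, such that the vertices chosen for adjacent vertices of $\Pi$ are adjacent. The problem is W[1]-hard in the number $p$ of edges of $\Pi$, already when $\Pi$ is complete~\cite{FHRV09}. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $f(p)\,n^{o(p/\log p)}$~\cite{Mar10}.

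We take three disjoint copies of the instance. For each copy and each edge of $\Pi$, we list the host edges between the two corresponding classes, and we may assume that no list is empty. This gives $J=3p$ lists. Let $m$ be three times the number of vertices of $\Pi$. A \emph{selection} picks one host edge from each list. It has an endpoint in every class, and it has exactly one in each class of a copy only if these endpoints form a solution. Therefore:
\begin{itemize}
\item[$(+)$] if the instance is positive, some selection has exactly $m$ distinct endpoints,
\item[$(-)$] otherwise, every selection has at least $m+3$ distinct endpoints.
\end{itemize}
We set
\[b=4J+m+2\ge20\qquad\text{and}\qquad k=3b.\]
By repeating entries, we give all lists the same length $n>k$.

The hypergraph with demands $(V,E,F)$ consists of a set $W$ of $2b$ vertices and of one \emph{ring} for each list $j\in[1,J]$. The objects of ring $j$ carry the superscript $j$, which we omit when it is clear. Their subscripts are taken modulo $n$. For each $i\in[1,n]$, a ring has the following vertices:
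\begin{itemize}
\item \emph{module $i$}: a set $A_i$ of $k-4$ vertices, two of which are called $a_i$ and $a'_i$, and three further vertices $p_i,x_i,x'_i$;
\item \emph{junction $i$}, between modules $i$ and $i+1$: a set $Z_i$ of $b-8$ vertices and two further vertices $o_i,o'_i$.
\end{itemize}
The vertices $x_i$ and $x'_i$ are \emph{labeled} by the two endpoints of the $i$-th entry of the list. The edges are the singletons of all vertices of $W$, $Z_i$ and $A_i\setminus\set{a_i,a'_i}$, the sets
\begin{align*}
f_i&=Z_i\cup\set{o_i,p_i}, & g_i&=\set{o_i,a_i}, & s&=\set{x_1,\ldots,x_n},\\
f'_i&=Z_i\cup\set{o'_i,p_{i+1}}, & g'_i&=\set{o'_i,a'_{i+1}}, & s'&=\set{x'_1,\ldots,x'_n}
\end{align*}
of each ring and, for each label $u$, the set $y_u$ of the vertices labeled $u$ in all rings. The demands are
\[W\cup N_i,\quad A_i\cup N_i,\quad A_i\cup\set{p_i},\qquad\text{where }N_i=\set{o_{i-1},o'_{i-1},o_i,o'_i,x_i,x'_i}.\]
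The vertices of $Z_i$ have degree three and occur in no demand. All other vertices have degree at most two. Hence Lemma~\ref{lem:demands} applies.

Junction $i$ has one expensive cover and two cheap ones:
\[\Lambda_i=\set{g_i,g'_i}\cup\overline{Z_i},\qquad\Phi_i=\set{f_i,g'_i},\qquad\Phi'_i=\set{f'_i,g_i},\]
where $\overline X$ denotes the set of singleton edges of the vertices in $X$. The cheap covers contain $p_i$ and $p_{i+1}$, respectively. Intuitively, the special condition allows a cheap cover only after the corresponding module has been cut off. Cutting off the first module of a ring takes two expensive covers, which do not fit beside $W$. So every ring must be cut before $W$ appears in a bag.

\subsection{Correctness}\label{sec:correct}

\begin{lem}\label{lem:yes}
If some selection has $m$ endpoints, then $(V,E,F)$ has a decomposition of width at most $k$.
\end{lem}
\begin{proof}
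By rotating the rings, we assume that the selection picks entry $1$ of each list. Let $Y$ consist of the $m$ edges $y_u$ for its endpoints $u$.

The tree starts with the path $r_1,\ldots,r_J,q_1,\ldots,q_J$, rooted at $r_1$. For each ring $j$, a path $c^j_2,\ldots,c^j_n$ hangs from $q_j$. Each module has a node $d^j_i$ with a single child $e^j_i$. The parent of $d^j_1$ is $r_j$, and the parent of $d^j_i$ is $c^j_i$ for $i\in[2,n]$. With $A^\circ_i=A_i\setminus\set{a_i,a'_i}$, the covers are:
\[\begin{array}{l|l|l}
\text{node}&\lambda&\text{size at most}\\\hline
\rule{0pt}{2.8ex}r_j&Y\cup\Lambda^j_0\cup\Lambda^j_1\cup\bigcup_{\ell<j}(\Phi'^{\,\ell}_0\cup\Phi^\ell_1)&m+2(b-6)+4(J-1)<k\\[1mm]
q_j&\overline W\cup Y\cup\bigcup_{\ell\le j}\set{s^\ell,s'^{\,\ell}}\cup\bigcup_{\ell\ge j}(\Phi'^{\,\ell}_0\cup\Phi^\ell_1)&2b+m+2+4J=k\\[1mm]
c_i\ (i<n)&\overline W\cup\set{s,s'}\cup\Phi'_0\cup\Phi_{i-1}\cup\Lambda_i&2b+6+(b-6)=k\\[1mm]
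c_n&\overline W\cup\set{s,s'}\cup\Phi'_0\cup\Phi_{n-1}&2b+6<k\\[1mm]
d_i&\overline{A^\circ_i}\cup\set{s,s'}\cup\Phi_{i-1}\cup\Phi'_i&(k-6)+6=k\\[1mm]
e_i&\overline{A^\circ_i}\cup\set{f_i,g_i,f'_{i-1},g'_{i-1}}&k-2
\end{array}\]
The bag of each node $r_j$, $q_j$ and $c_i$ is the union of its cover without the vertices $p^\ell_{i'}$. The remaining bags are
\[\chi(d_i)=A_i\cup N_i\cup Z_{i-1}\cup Z_i\qquad\text{and}\qquad\chi(e_i)=V(\lambda(e_i))\subseteq\chi(d_i)\cup\set{p_i}.\]
Each bag is covered. The bag of $e_i$ contains $f_i$, $g_i$, $f'_{i-1}$, $g'_{i-1}$ and $A_i\cup\set{p_i}$. The bag of $d_i$ contains $A_i\cup N_i$. The bag of $q_J$ contains all labeled vertices, hence all edges $s$, $s'$ and $y_u$. The demand $W\cup N_i$ of ring $j$ lies in the bag of $q_j$ if $i=1$, and in that of $c_i$ otherwise. These bags also contain all singleton edges.

For connectedness, note that $p_i$ occurs only at $e_i$, and that every other vertex of $\chi(e_i)$ also occurs at $d_i$. Let $\pi$ be the path from $r_j$ to $q_j$. Apart from the nodes $e_i$, the vertices of ring $j$ occur at the following nodes:
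\[\begin{array}{l|l}
\text{junction }0&\pi,\ c_2,\ldots,c_n,\ d_1,\ d_n\\
\text{junction }1&\pi,\ c_2,\ d_1,\ d_2\\
\text{junction }i\in[2,n-1]&c_i,\ c_{i+1},\ d_i,\ d_{i+1}\\
a_i\text{ for }i\in[1,n-1]&d_i\text{ and its parent}\\
a_n&\pi,\ c_2,\ldots,c_n,\ d_n\\
a'_1&r_j,\ d_1\\
a'_2&\pi,\ c_2,\ d_2\\
a'_i\text{ for }i\in[3,n]&c_{i-1},\ c_i,\ d_i\\
A^\circ_i&d_i\\
x_i,\ x'_i&q_j,\ldots,q_J,\ c_2,\ldots,c_n,\ d_i,\text{ and all }r_\ell,q_\ell\text{ if covered by }Y
\end{array}\]
These sets are connected; in the last row we use that $Y$ covers $x_1$ and $x'_1$. The vertices of $W$ occur at all nodes $q_j$ and $c^j_i$, which also form a connected set.

For the special condition, we list the vertices of $V(\lambda(t))\setminus\chi(t)$. At $r_j$ they are $p^\ell_1$ for $\ell<j$, and at $q_j$ they are $p^\ell_1$ for $\ell\ge j$. At $c_i$ they are $p_1$ and $p_{i-1}$. At $d_i$ they are $p_{i-1}$, $p_{i+1}$ and the labeled vertices of the other modules of the ring. In each case, none of them occurs below $t$.
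\end{proof}

\begin{lem}\label{lem:no}
If $(V,E,F)$ has a decomposition of width at most $k$, then some selection has at most $m+2$ endpoints.
\end{lem}
\begin{proof}
Let $(T,\chi,\lambda)$ be the decomposition. For $X\subseteq V$, the set $T(X)$ of nodes whose bags include $X$ is connected. The sets $T(W)$ and $T(A_i)$ are nonempty, and each vertex of $N_i$ occurs at a node of both. We use two observations:
\begin{enumerate}
\item[(i)] $T(W)$ and $T(A_i)$ are disjoint. Indeed, $W\cup A_i$ has more than $k$ vertices and no edge contains two of them.
\item[(ii)] No bag includes $A_i\cup N_i\cup\set{p_i}$. Indeed, no edge contains two of the $k+1$ vertices of $A_i\cup\set{o_{i-1},o'_i,x_i,x'_i,p_i}$.
\end{enumerate}
Let $t^*$ be the top of $T(W)$.

\begin{fact}\label{fact:cut}
Each ring has a module $i$ with $N_i\subseteq\chi(t^*)$.
\end{fact}
\begin{proof}
Suppose that some ring has none, and let $t_i$ be the top of $T(A_i)$ in this ring. Each $t_i$ is below $t^*$. Otherwise, by (i), no node of $T(A_i)$ would be below $t^*$. As all nodes of $T(W)$ are below $t^*$, this would give $N_i\subseteq\chi(t^*)$.

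Let $u$ be the deepest node of $T(W)$ that has all the $t_i$ below it. By (i), $t_i\notin T(W)$, so $u$ has a child $u_i$ with $t_i$ below it. The connected set $T(W)$ contains $u$ but not $t_i$, hence has no node below $t_i$. All nodes of $T(A_i)$ are below $t_i$, so $N_i\subseteq\chi(t_i)$. By (ii), $p_i\notin\chi(t_i)$. Since $p_i$ occurs at a node of $T(A_i)$, all its occurrences are below $t_i$. This has two consequences. First, by the special condition, no edge of $\lambda(u)$ contains $p_i$, so $\lambda(u)$ contains none of the edges $f_i,f'_i$ of this ring. Second, $f_i$ lies in a bag below $t_i$, and $f'_i$ lies in a bag below $t_{i+1}$.

Suppose that the nodes $u_i$ are not all equal. Going around the ring, we find two indices $i$ with $u_i\ne u_{i+1}$. For both of them, $Z_i=f_i\cap f'_i$ is included in $\chi(u)$. In $\lambda(u)$, these two sets and $W$ are covered by singletons only. Hence $|\lambda(u)|\ge2b+2(b-8)>3b=k$, a contradiction.

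Hence all $u_i$ equal one node $u'$. By the choice of $u$, we have $u'\notin T(W)$, so no node of $T(W)$ is below $u'$. Each $o_i$ occurs in $T(W)$ and below $u'$, hence belongs to $\chi(u)$. No edge contains two of the $n>k$ vertices $o_i$, which is again a contradiction.
\end{proof}

The modules given by Fact~\ref{fact:cut}, one for each ring, define a selection. The cover $\lambda(t^*)$ contains the $2b$ singletons of $W$. It contains $4J$ further edges for the junction vertices of the chosen sets $N_i$, since no edge contains two of those. None of these edges contains a labeled vertex. So the labeled vertices of the chosen modules are covered by at most $k-2b-4J=m+2$ edges. Among these vertices, an edge $s$ or $s'$ contains only one, and an edge $y_v$ contains only those labeled $v$. Hence they carry at most $m+2$ distinct labels.
\end{proof}

The second main result completes the solution of Problem~\ref{prob:degree}:

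\begin{thm}\label{thm:hard}
Deciding $\hw(H)\le k$ for hypergraphs $H$ of degree at most three is W[1]-hard in $k$. Under ETH, it cannot be done in time $f(k)\size H^{o(k/\log k)}$, for any computable $f$.
\end{thm}
\begin{proof}
By $(+)$, $(-)$ and Lemmas~\ref{lem:yes} and~\ref{lem:no}, the instance of Partitioned Subgraph Isomorphism is positive iff $(V,E,F)$ has a decomposition of width at most $k$. Lemma~\ref{lem:demands} turns $(V,E,F)$ into an equivalent hypergraph of degree at most three. The construction takes polynomial time, and $k=O(p)$ because $J=3p$ and $m\le6p$.
\end{proof}

\section{Conclusions}

Deciding hypertree width at most $k$ is fixed-parameter tractable in $k$ for degree two and W[1]-hard for degree three, where the exponent of the classical $n^{O(k)}$ algorithm is optimal up to a logarithmic factor under ETH. For every degree, tractability returns once the rank or the incidence tree-width is bounded, and the resulting classes are recognizable and definable in CMSO. The function of the parameters in our algorithm is computable but very large, and we have made no attempt to reduce it.

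\end{document}
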